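\documentclass[12pt,envcountsame,envcountsect]{llncs}
\usepackage{a4wide,amssymb,amsmath,enumerate}
\title{An almost optimal construction of definable orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\LFP{\mathrm{LFP}}
\def\MSO{\mathrm{MSO}}
\def\tp{\mathrm{top}}
\begin{document}
\maketitle

\begin{abstract}
  We construct a formula of least fixed-point logic that linearly
  orders, after a suitable colouring, every finite relational
  structure whose fully symmetric subsets have at most $t$ elements.
  This covers all tournaments, and it determines the orderable
  hereditary classes for every signature. For large $t$, we use $t+3$
  colours and show that $t+1$ are necessary.
\end{abstract}

\section{Introduction}

Many results of finite model theory require a linear order on the
universe. The best known one states that least fixed-point logic
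($\LFP$) captures polynomial time on ordered structures
\cite{Imm86,Var82}. A second example is that monadic second-order
logic ($\MSO$) can count modulo any fixed number once an order is
present. Orders are also used to define graph decompositions in $\MSO$
(see \cite{BluC14}).

One therefore asks when an order can be defined from the structure
itself. Automorphisms prevent this, so the defining formula is allowed
to use a colouring of the universe with a fixed number of colours.
Blumensath and Courcelle \cite{BluC14} posed the problem of
characterising the classes that can be ordered in this way. They
solved it, in $\MSO$, for cographs and some other classes of
undirected graphs. Recently, Geniet, Ghasemi and Kant\'e \cite{GenGK26}
asked for which classes of tournaments, and in which logics, an order
can be obtained.

It is shown in \cite{GenGK26} that first-order logic suffices for
tournaments of bounded linear clique-width. That paper also reports an
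argument by Boja\'nczyk showing that first-order logic fails on the
iterated lexicographic products of directed triangles. Tree-like
examples of this kind can be handled in $\MSO$ by the work of Campbell
and K\"ohler on laminar set systems \cite{CamK25}. To our knowledge,
the literature contains no construction for arbitrary tournaments.

This paper answers the question of Geniet, Ghasemi and Kant\'e for
fixed-point logic: a single $\LFP$-formula orders all tournaments.
More generally, it solves the orderability problem in $\LFP$ for all
hereditary classes of relational structures, of any arity. Call a set
constant if all its permutations are automorphisms of the substructure
it induces. We show that a hereditary class is orderable if and only
if its constant sets have bounded size. If the bound $t$ is large
compared with the arity, then $t+3$ colours suffice, which is optimal
up to two colours. The colouring can be computed in polynomial time.
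We do not decide whether $\MSO$ orders all tournaments. We do show
that, for binary signatures, this is the only case that remains to be
decided in $\MSO$.

Our construction repeatedly merges elements that cannot be told apart.
Merging twins is familiar from cographs \cite{CorLS81}, and describing
a block by the set of colours it contains is familiar from symmetry
breaking in wreath products \cite{Cha06}. Both techniques need a
decomposition of the structure, which a general structure does not
have. We instead find a subset that can be taken apart by merging
twins and that distinguishes all other elements. The colours of the
merged elements then store the colouring for the next round.

\section{Definitions and background}

We fix a finite relational signature $\sigma$ and a number $k\ge2$
that bounds its arities. All structures are finite. The universe of
$\cA$ is $A$, and $\cA[X]$ is the substructure induced by
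$X\subseteq A$. A class is \emph{hereditary} if it is closed under
induced substructures.

Following Fra\"\i ss\'e \cite{Fra00}, a set $X\subseteq A$ is
\emph{constant} if every permutation of $X$ is an automorphism of
$\cA[X]$. Let $\kappa(\cA)$ be the maximal size of a constant set. For
instance, $\kappa=1$ for tournaments, and $\kappa$ is the independence
number for oriented graphs. For cyclic orders, and for the leaves of a
rooted binary tree with the relation ``$x$ is closer to $y$ than to
$z$'', we have $\kappa\le2$.

A colouring of $A$ is presented to a formula by unary predicates. The
formula $\varphi(x,y)$ \emph{orders $\cA$ with $n$ colours} if it
defines a linear order on $A$ for some colouring of $A$ with $n$
colours. A class is \emph{orderable} in a logic if one formula orders
all its members with a fixed number of colours. Since $m$ set
parameters describe $2^m$ colours, this is the notion of orderability
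with monadic parameters from \cite{BluC14}. It also amounts to
producing an order by a transduction that colours and then interprets,
as in \cite{GenGK26}.

For $\LFP$ and $\MSO$, we refer to \cite{EbbF95}. We will use the
following three facts.

\begin{theorem}[Gurevich \& Shelah \cite{GurS86}, see also \cite{EbbF95}]
  \label{T GS}
  On finite structures, every formula built with simultaneous and
  nested inflationary inductions is equivalent to an $\LFP$-formula.
\end{theorem}

\begin{theorem}[Immerman \cite{Imm86}, Vardi \cite{Var82}]
  \label{T IV}
  Every polynomial-time property of ordered structures is definable
  in $\LFP$.
\end{theorem}

\begin{theorem}[see \cite{EbbF95}]
  \label{T pebble}
  For every $\LFP$-sentence, there is a number $p$ such that the
  sentence does not distinguish structures on which duplicator wins
  the $p$-pebble game.
\end{theorem}

A colouring from which an order is definable is preserved by no
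automorphism other than the identity. The least number of colours in
a colouring with the latter property is the \emph{distinguishing
  number} \cite{AlbC96}. For tournaments, it is at most two by Gluck's
theorem on permutation groups of odd order \cite{Glu83}. This does not
answer our question, since there are classes of rigid structures on
which fixed-point logic cannot define an order \cite{GurS96}. Our proof
uses no group theory.

Finally, we define twins. For a tuple $\bar a$, let $\bar a[x/y]$
arise from $\bar a$ by replacing every occurrence of $x$ by $y$. Two
tuples are \emph{similar} if they belong to the same relations of
$\cA$. For $X\subseteq A$ and $x,y\notin X$, write $x\equiv_Xy$ if
every tuple $\bar a$ over $X\cup\{x\}$ is similar to $\bar a[x/y]$.
This says that $x$ and $y$ have the same atomic type over $X$. Distinct
elements $x,y\in W\subseteq A$ are \emph{twins in $W$} if
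$x\equiv_{W\setminus\{x,y\}}y$. The pairs of twins are the edges of the
\emph{twin graph of $W$}, which is first-order definable from $W$. If
$x$ and $y$ are twins in $W$, then
\begin{enumerate}[(T1)]
\item they are twins in every subset of $W$ that contains both, and
\item $\cA[W\setminus\{x\}]\cong\cA[W\setminus\{y\}]$.
\end{enumerate}

\section{Construction of a linear order}

\begin{theorem}\label{T-order}
  Let $t\ge1$ and $c=\max(t+2,20k^2)$. One can construct an
  $\LFP$-formula that orders every $\sigma$-structure $\cA$ with
  $\kappa(\cA)\le t$ with $c+1$ colours. A suitable colouring can be
  computed from $\cA$ in polynomial time.
\end{theorem}

In particular, one formula orders all tournaments with $81$ colours,
i.e., with seven set parameters.

We will delete the elements of $\cA$ step by step and choose the
colours such that a formula can repeat these steps. The order is then
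built while undoing them. Three lemmas prepare this construction; the
theorem is proved at the end of the section. The first lemma is the
only place where constant sets enter.

\begin{lemma}\label{L-twins}
  Suppose $x$ has more than $k$ twins in $W$, and let $Y$ consist of
  $x$ and these twins. Then $Y$ is a constant set, a clique of the
  twin graph of $W$, and a connected component of that graph.
\end{lemma}

\begin{proof}
  Let $y,y'\in Y$ be distinct, and let $\bar a$ be a tuple over $W$ of
  length at most $k$ that contains $y$ but not $y'$. We claim that
  $\bar a$ is similar to $\bar a[y/y']$. This is clear if
  $x\in\{y,y'\}$. Otherwise, we distinguish two cases.
  \begin{enumerate}[(a)]
  \item If $x$ does not occur in $\bar a$, replace first $y$ by $x$
    and then $x$ by $y'$.
  \item If $x$ occurs in $\bar a$, then $\bar a$ contains at most
    $k-1$ twins of $x$. Hence some twin $z\neq y'$ of $x$ does not
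    occur in $\bar a$. Replace $x$ by $z$, then $y$ by $y'$ as in~(a),
    and finally $z$ by $x$.
  \end{enumerate}
  Each replacement exchanges an element for one of its twins that does
  not occur in the current tuple, so it yields a similar tuple. This
  proves the claim, and $Y$ is a clique.

  Next consider the transposition of $y,y'\in Y$ and a tuple $\bar a$
  over $Y$ of length at most $k$. If at most one of $y,y'$ occurs in
  $\bar a$, then the image of $\bar a$ is similar to $\bar a$ by the
  claim. If both occur, choose $z\in Y$ outside $\bar a$ and apply the
  claim three times, replacing $y$ by $z$, then $y'$ by $y$, and then
  $z$ by $y'$. Hence all transpositions are automorphisms of $\cA[Y]$,
  and $Y$ is constant.

  Finally, every $y\in Y\setminus\{x\}$ has more than $k$ twins, so
  these are pairwise twins by what we have shown. As $x$ is among them,
  they all belong to $Y$.\qed
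\end{proof}

We call the components from Lemma~\ref{L-twins} \emph{large} and all
other components \emph{small}. Thus, a large component has between
$k+2$ and $\kappa(\cA)$ elements, and a small one has degree at
most~$k$.

We define \emph{reducible} subsets of $A$ by induction. The empty set
is reducible. A set $W$ is reducible if there are twins $u,v$ in $W$
such that $W\setminus\{v\}$ or $W\setminus\{u,v\}$ is reducible. This
depends only on the isomorphism type of $\cA[W]$. By (T2), the roles of
$u$ and $v$ can be exchanged.

\begin{lemma}\label{L-open}
  Every set $U\subseteq A$ has a reducible subset $M$ such that
  $x\not\equiv_My$ for all distinct $x,y\in U\setminus M$.
\end{lemma}

\begin{proof}
  Start with $M=\emptyset$. As long as there are distinct
  $x,y\in U\setminus M$ with $x\equiv_My$, add them to $M$. They are
  twins in the enlarged set, which is therefore reducible.\qed
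\end{proof}

A formula cannot know in which order the pairs were added to $M$. The
next lemma shows that this is not necessary, because a reduction may
start with any twins.

\begin{lemma}\label{L-exchange}
  Let $W$ be reducible, let $Y\subseteq W$ be a clique of its twin
  graph, and let $h\in Y$. Then $W\setminus Y$ or
  $(W\setminus Y)\cup\{h\}$ is reducible.
\end{lemma}

\begin{proof}
  We first show the following by induction on $|W|$: if $x,y$ are twins
  in $W$, then $W\setminus\{y\}$ or $W\setminus\{x,y\}$ is reducible.
  By (T2), this statement is symmetric in $x$ and $y$.

  Choose twins $u,v$ in $W$ and a reducible set $W'$ that equals
  $W\setminus\{v\}$ or $W\setminus\{u,v\}$. If $\{u,v\}=\{x,y\}$, we are
  done. By symmetry, the following cases remain.
  \begin{enumerate}[(a)]
  \item The pairs $\{u,v\}$ and $\{x,y\}$ are disjoint.

    Then $x,y$ are twins in $W'$. By induction, $W'\setminus D$ is
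    reducible for $D=\{y\}$ or for $D=\{x,y\}$. This set arises from
    $W\setminus D$ by deleting one or both of the twins $u,v$. Hence
    $W\setminus D$ is reducible.

  \item $u=x$, $v\neq y$, and $W'=W\setminus\{v\}$.

    Again, $x,y$ are twins in $W'$. By induction, $W\setminus\{y,v\}$
    or $W\setminus\{y,x,v\}$ is reducible. Since $x,v$ are twins in
    $W\setminus\{y\}$, that set is reducible.

  \item $u=x$, $v\neq y$, and $W'=W\setminus\{x,v\}$.

    Since $x,y$ are twins in $W\setminus\{v\}$, (T2) gives
    $\cA[W\setminus\{y,v\}]\cong\cA[W']$. So $W\setminus\{y,v\}$ is
    reducible, and we conclude as in~(b).
  \end{enumerate}

  Now apply this statement as long as at least two elements of $Y$ are
  left; they are still twins by (T1). We end with a reducible set
  $W\setminus Y$ or $(W\setminus Y)\cup\{h'\}$ with $h'\in Y$. In the
  second case, (T1) and (T2) allow us to replace $h'$ by $h$.\qed
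\end{proof}

We can now prove the main result.

\begin{proof}[of Theorem~\ref{T-order}]
  Let $\kappa(\cA)\le t$.

  \medskip\noindent\emph{The deletion steps.}
  We construct sets $W_s\subseteq U_s\subseteq A$ with $W_s$ reducible.
  Here, $U_s$ contains the elements not yet deleted, and $W_s$ contains
  those that take part in the current round. Set $U_0=A$ and
  $W_0=\emptyset$. If $U_s\neq\emptyset$, then step $s$ has two phases.
  \begin{enumerate}[(1)]
  \item If $W_s=\emptyset$, apply Lemma~\ref{L-open} to $U_s$ and let
    $U_s'=W_s'$ be the resulting set $M$. Otherwise, set $U_s'=U_s$ and
    $W_s'=W_s$.
  \item Consider the twin graph of $W_s'$ and choose a maximal matching
    in the union of its small components. The \emph{groups} of step $s$
    are the edges of this matching and the large components. They are
    disjoint cliques with at least two elements. Choose a \emph{head}
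    in every group. The set $U_{s+1}$ arises from $U_s'$ by deleting
    all members of groups except the heads. The set $W_{s+1}$ arises
    from $W_s'$ by deleting the same elements and some of the heads,
    such that $W_{s+1}$ is reducible. This is possible by (T1) and
    Lemma~\ref{L-exchange}, applied to one group after the other.
  \end{enumerate}
  If $W_s'=\emptyset$, then $U_{s+1}=\emptyset$. Otherwise, the
  reducible set $W_s'$ contains twins, so there is at least one group.
  In both cases, $U_{s+1}\subsetneq U_s$. Hence $U_r=\emptyset$ for
  some $r\le|A|$.

  \medskip\noindent\emph{The code.}
  We use the colours $0,1,\dots,c$. A \emph{message} is a pair
  $(\gamma,\mathrm{stay})$ with $1\le\gamma\le c$ or a pair
  $(\gamma,\mathrm{leave})$ with $0\le\gamma\le c$. There are $2c+1$
  messages.

  Partition $\{1,\dots,c\}$ into $2k-1$ classes whose sizes differ by
  at most one. The \emph{label} of a nonzero colour is its class. Since
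  $c\ge20k^2$, each class has $p\ge c/(2k)\ge10k$ elements, and so
  \[
    \binom p2\ge\frac{c}{2k}\cdot\frac{10k-1}{2}\ge\frac94c\ge2c+1\,.
  \]
  Furthermore, $\binom cd\ge\binom c2\ge2c+1$ for $3\le d\le c-2$.
  Hence we can fix a function $\mu$ from the subsets of
  $\{1,\dots,c\}$ to the messages that takes every message as a value
  \begin{itemize}
  \item on the two-element subsets of each class, and
  \item on the $d$-element sets, for each $d$ with $3\le d\le c-2$.
  \end{itemize}
  The classes and $\mu$ depend only on $c$ and $k$.

  \medskip\noindent\emph{The colouring.}
  For $s=r,r-1,\dots,0$, we define $\chi_s\colon U_s\to\{0,\dots,c\}$
  such that $\chi_s$ is nonzero on $W_s$. The function $\chi_r$ is
  empty. Suppose $\chi_{s+1}$ has been defined.

  The elements of $U_s\setminus U_s'$ get colour $0$. The elements of
  $U_s'$ that belong to no group keep their colour from $\chi_{s+1}$.
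  If such an element lies in $W_s'$, then it lies in $W_{s+1}$, so its
  colour is nonzero.

  Now treat the groups one by one. The message of a group $Y$ with
  head $h$ is $(\chi_{s+1}(h),\mathrm{stay})$ if $h\in W_{s+1}$, and
  $(\chi_{s+1}(h),\mathrm{leave})$ otherwise. We choose a set $C$ of
  $|Y|$ nonzero colours such that $\mu(C)$ is this message.
  \begin{enumerate}[(a)]
  \item If $Y$ is a large component, then $3\le|Y|\le t\le c-2$ by
    Lemma~\ref{L-twins}. So $C$ exists.
  \item If $Y$ is an edge of the matching, then its two elements have
    together at most $2k-2$ twins outside $Y$. Choose a class that is
    not the label of any of these twins coloured so far, and choose $C$
    within this class.
  \end{enumerate}
  We assign the colours from $C$ bijectively to $Y$, giving the least
  one to $h$. This defines $\chi_s$, and $\chi_s$ is nonzero on
  $W_s'\supseteq W_s$. The colouring claimed in the theorem is $\chi_0$.

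  \medskip\noindent\emph{Repeating one step.}
  We show that step $s$ is first-order definable from the \emph{state}
  $(U_s,W_s,\chi_s)$, by formulas that depend on neither $\cA$ nor $s$.

  If $W_s=\emptyset$, then $U_s'=W_s'$ is the set of elements of $U_s$
  with nonzero colour. Otherwise, phase (1) changes nothing. So we can
  define $U_s'$, $W_s'$, and the twin graph of $W_s'$. An element
  belongs to a large component iff it has more than $k$ twins, and its
  group then consists of itself and its twins.

  Two twins in a small component form a group iff their colours have
  the same label. Indeed, the members of a group have the same label
  by~(b). If two twins do not form a group, then at least one of them is
  matched, since the matching is maximal. The one that was coloured
  later is matched, and it avoided the label of the other.

  The head of a group is its element of least colour. The set of
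  colours of a group is one of finitely many sets, so a first-order
  formula can determine it and apply $\mu$. The resulting message gives
  the new colour of the head and tells whether the head belongs to
  $W_{s+1}$. Hence $(U_{s+1},W_{s+1},\chi_{s+1})$ is definable as well.

  \medskip\noindent\emph{Repeating all steps.}
  Every step deletes some element from $U_s$, so we can use the deleted
  elements as names for the steps. By a simultaneous inflationary
  induction, we define a unary relation $G$ and binary relations
  $E,W,C_0,\dots,C_c$ such that, after $s$ stages,
  \begin{itemize}
  \item $G=A\setminus U_s$,
  \item $E(u,v)$ holds iff $u,v\in G$ and $u$ was deleted in an
    earlier step than $v$, and
  \item for $u$ deleted in step $i<s$, we have
    $\{x\mid W(u,x)\}=W_{i+1}$ and
    $\{x\mid C_\gamma(u,x)\}=\chi_{i+1}^{-1}(\gamma)$; there are no
    other pairs in $W$ or $C_\gamma$.
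  \end{itemize}
  These relations define the state $(U_s,W_s,\chi_s)$. If $G$ is empty,
  it is $(A,\emptyset,\chi_0)$. Otherwise, $U_s=A\setminus G$, and the
  rest is stored at any $E$-maximal element of $G$. Hence the next state
  is first-order definable, and the next stage adds the required tuples
  for the elements of $U_s\setminus U_{s+1}$. After $r$ stages, nothing
  more is added. From the fixed point and any element deleted in step
  $s$, we can define the state before step $s$ in the same way, and
  therefore step $s$ itself.

  \medskip\noindent\emph{The order.}
  We define linear orders $\le_s$ on $U_s$ for $s=r,r-1,\dots,0$,
  starting with the empty order. Suppose $\le_{s+1}$ is given.

  For $x\in U_s'$, let $h(x)\in U_{s+1}$ be the head of the group of
  $x$, or $x$ itself if $x$ is in no group. The pairs
  $(h(x),\chi_s(x))$ are distinct, and we order $U_s'$ by comparing them
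  lexicographically, using $\le_{s+1}$ in the first component.

  The elements of $U_s\setminus U_s'$ are placed after $U_s'$. To
  compare them, consider all \emph{patterns} $(R,\bar b)$ where
  $R\in\sigma$ and $\bar b$ is a tuple over $U_s'\cup\{*\}$ whose length
  is the arity of $R$. Order the patterns first by $R$ and then
  lexicographically by $\bar b$, with $*$ as least symbol. For distinct
  $x,y\in U_s\setminus U_s'$, Lemma~\ref{L-open} gives a pattern for
  which exactly one of $R(\bar b[*/x])$ and $R(\bar b[*/y])$ holds. Put
  $x$ before $y$ if $R(\bar b[*/x])$ fails for the first such pattern.
  This is a lexicographic comparison and hence a linear order. It is
  first-order definable since there are only boundedly many ways to
  choose $R$ and the positions of $*$.

  The order $\le_s$ extends $\le_{s+1}$, and it is first-order definable
  from $\le_{s+1}$ and step $s$. Moreover, step $s$ is named by the
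  $E$-maximal elements outside the domain of $\le_{s+1}$. So a second
  inflationary induction defines the linear order $\le_0$ on $A$.
  Theorem~\ref{T GS} turns this definition into an $\LFP$-formula.

  \medskip\noindent\emph{The time bound.}
  We store every reducible set together with a sequence of deletions
  that witnesses its reducibility. Lemma~\ref{L-open} provides such a
  sequence. The induction in Lemma~\ref{L-exchange} updates it using
  renamings and at most one recursive call on a smaller set, hence in
  polynomial time. All other choices above are greedy or are read from
  the fixed table of $\mu$. So $\chi_0$ can be computed in polynomial
  time.\qed
\end{proof}

Since a finite linear order is rigid, we obtain a statement that does
not mention logic.

\begin{corollary}\label{C-dist}
  The distinguishing number of a $\sigma$-structure $\cA$ is at most
  $\max(\kappa(\cA)+3,\,20k^2+1)$.
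\end{corollary}

\section{Construction of an orientation}

The above inductions use binary relations and do not translate into
$\MSO$. In this section, we reduce the $\MSO$-version of the problem,
for binary signatures, to tournaments. Throughout, $\MSO$ quantifies
over sets of elements only. With quantification over sets of edges,
Courcelle \cite{Cou95} showed that all graphs can be oriented. Without
it, large cliques cannot be oriented, and we show that excluding them
is enough.

\begin{theorem}\label{T-orientation}
  For every $\omega\ge1$, there is an $\MSO$-formula with
  $3(\omega-1)$ set parameters that, for suitable values of the
  parameters, defines an orientation of any undirected graph of clique
  number at most $\omega$.
\end{theorem}

The proof is an induction on the clique number in the manner of
Gy\'arf\'as' path argument \cite{Gya87}. One step is given by the
following lemma.

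\begin{lemma}\label{L-orientation}
  There is an $\MSO$-formula with three set parameters with the
  following property. In every graph $H$ with at least one edge, for
  suitable parameters, it orients some of the edges such that the
  remaining edges form a graph of smaller clique number.
\end{lemma}

\begin{proof}
  A vertex \emph{meets} itself and its neighbours. We choose
  \emph{pivots} one by one and arrange them in a forest. A vertex $x$ is
  \emph{covered} once some pivot meets it, and $\tp(x)$ is the first
  such pivot. To \emph{visit} a pivot $h$ means to repeat the following
  as long as possible: choose a vertex that meets both an uncovered
  vertex and a vertex $x$ with $\tp(x)=h$, make it a pivot and a child
  of $h$, and visit it. As long as some vertex is uncovered, we make one
  such vertex a new root and visit it.

  Write $u\preceq v$ if the pivot $u$ is an ancestor of $v$ or equals
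  $v$. Every pivot meets an uncovered vertex just before it is chosen,
  and none afterwards. We have three properties.
  \begin{enumerate}[(i)]
  \item If the pivot $v$ meets $x$, then $\tp(x)\preceq v$.

    Indeed, $v$ is not chosen before $\tp(x)$. If it were chosen after
    the visit of $\tp(x)$, then it would still have been a possible
    child at the end of that visit.

  \item Every pivot with a parent $h$ meets a vertex $x$ with
    $\tp(x)=h$.

    This holds by construction.

  \item If $x$ and $y$ are adjacent, then $\tp(x)$ and $\tp(y)$ are
    comparable.

    Assume that $\tp(x)$ is not chosen later than $\tp(y)$. If $y$ were
    uncovered at the end of the visit of $\tp(x)$, then $x$ would be a
    possible child. Hence $\tp(x)\preceq\tp(y)$.
  \end{enumerate}

  The parameters are the set $N$ of pivots, the set $P$ of pivots of
  even depth, and the set $Q=\{x\mid\tp(x)\in P\}$. Call $v\in N$
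  \emph{ready} for $S\subseteq N$ if the following holds: whenever $v$
  meets $x$ and exactly one of $v\in P$ and $x\in Q$ is true, some
  element of $S$ meets $x$.

  Let $S$ be closed under ancestors. By (i), some element of $S$ meets
  $x$ iff $\tp(x)\in S$. By (i) and (ii), $v$ is therefore ready for $S$
  iff $v$ is a root or its parent belongs to $S$. Now fix $u\in N$ and
  consider the monotone operator
  \[
    S\mapsto\{v\in N\setminus\{u\}\mid v\text{ is ready for }S\}\,.
  \]
  By induction, its $i$th stage consists of the pivots $v$ of depth less
  than $i$ with $u\not\preceq v$. So its least fixed point is
  $\{v\in N\mid u\not\preceq v\}$, which shows that $\preceq$ is
  definable in $\MSO$. By (i), so is the function $\tp$.

  Orient the edge $xy$ from $x$ to $y$ if $\tp(x)\prec\tp(y)$ or
  $x=\tp(x)=\tp(y)$. Let $X$ be a clique of remaining edges with
  $|X|\ge2$. By (iii), all its vertices have the same top $h$. Then
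  $h\notin X$, and $X\cup\{h\}$ is a clique of $H$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-orientation}]
  Apply Lemma~\ref{L-orientation} at most $\omega-1$ times, each time to
  the definable graph of the edges not yet oriented.\qed
\end{proof}

\begin{corollary}
  If the class of tournaments is orderable in $\MSO$, then so is every
  class of structures of arity at most two on which $\kappa$ is bounded.
\end{corollary}

\begin{proof}
  It suffices to define a tournament on each structure of the class. If
  $\{x,y\}$ is not constant, then $(x,y)$ and $(y,x)$ have different
  atomic types, and a fixed order on the atomic types orients the pair.
  The constant pairs form a graph. A clique of this graph is a constant
  set if all its edges have the same atomic type. By Ramsey's theorem,
  the clique number is therefore bounded, and
  Theorem~\ref{T-orientation} applies.\qed
\end{proof}

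\section{Optimality}

We finally show that the number of colours in Theorem~\ref{T-order} is
almost optimal, and that its hypothesis cannot be weakened for
hereditary classes.

\begin{theorem}
  For every $t\ge2$, there is a graph $G_t$ with $\kappa(G_t)=t$ that no
  formula orders with $t$ colours.
\end{theorem}

\begin{proof}
  Let $G_t$ consist of two disjoint cliques of size $t$, and colour it
  with $t$ colours. If two vertices of one clique have the same colour,
  then exchanging them is an automorphism. Otherwise, both cliques use
  every colour once, and an automorphism of the coloured graph exchanges
  the cliques. In either case, no linear order is definable.\qed
\end{proof}

For graphs and $t\ge78$, the optimal number of set parameters thus lies
between $\lceil\log_2(t+1)\rceil$ and $\lceil\log_2(t+3)\rceil$.

An \emph{$\exists\LFP$-sentence} is an $\LFP$-sentence preceded by
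existential quantifiers over sets of elements.

\begin{theorem}\label{T-dichotomy}
  For a hereditary class $\cC$ of $\sigma$-structures, the following are
  equivalent.
  \begin{enumerate}[(1)]
  \item $\kappa$ is bounded on $\cC$.
  \item $\cC$ is orderable in $\LFP$.
  \item The distinguishing number is bounded on $\cC$.
  \item Every polynomial-time property of $\sigma$-structures is defined
    on $\cC$ by an $\exists\LFP$-sentence.
  \item Some $\exists\LFP$-sentence expresses on $\cC$ that the universe
    has even size.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{L-parity}
  If $\cC$ is hereditary and $\kappa$ is unbounded on $\cC$, then both
  (3) and (5) fail.
\end{lemma}

\begin{proof}
  For every $n$, the class $\cC$ contains a structure $\cA_n$ whose
  universe is a constant set of size $n$. Its distinguishing number is
  $n$, so (3) fails.

  Suppose $\exists Z_1\dots\exists Z_m:\psi$ is a sentence as in (5), and
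  let $p$ be the number from Theorem~\ref{T pebble} for $\psi$. Choose an
  even $n>2^mp$ and sets $Z_1,\dots,Z_m$ for which $\psi$ holds in
  $\cA_n$. These sets describe $2^m$ colours, and some colour occurs more
  than $p$ times. Delete one element of this colour. Since the universe
  of $\cA_n$ is constant, every injective colour-preserving partial map
  between the two structures is a partial isomorphism. So duplicator wins
  the $p$-pebble game by respecting colours and equalities. Hence the
  sentence holds in a member of $\cC$ of odd size, a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{T-dichotomy}]
  Theorem~\ref{T-order} shows that (1) implies (2), and (2) implies (3)
  since finite linear orders are rigid. To derive (4) from (2), quantify
  the colouring existentially, state that the formula from (2) defines a
  linear order, and substitute this formula for the order in the sentence
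  from Theorem~\ref{T IV}. Statement (5) is a special case of (4). By
  Lemma~\ref{L-parity}, each of (3) and (5) implies (1).\qed
\end{proof}

\end{document}
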